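# Successor-invariant first-order logic collapses on classes of bounded expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grange proved that successor-invariant first-order logic is no more expressive than first-order logic on classes of bounded degree. We prove the same for every class of bounded expansion. This covers bounded treewidth, planar graphs, and all classes excluding a minor or a topological minor.

## 1. Introduction

A *successor* on a finite set is a permutation with a single orbit, viewed as a binary relation $S$. A first-order (FO) sentence using $S$ is *successor-invariant on* a class $\mathcal K$ if its truth in each member of $\mathcal K$ is independent of the successor. We write $\equiv_k$ for agreement on FO sentences of quantifier rank at most $k$.

**Previous results.** Successor-invariant FO is strictly stronger than FO on finite structures (Rossman [15]). Grange [8] proved that the two logics coincide on classes of bounded degree.

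Collapse to FO is also known, even for order-invariant FO, on trees (Benedikt and Segoufin [2]), bounded tree-depth (Eickmeyer, Elberfeld and Harwath [5]), hollow trees (Grange and Segoufin [9]) and bounded shrub-depth (Aoki [1]). Recent work treats other fragments of order-invariant FO on bounded degree [1, 7]. On bounded treewidth and on planar graphs, the known upper bound was monadic second-order logic [2, 6]; see the table of results in [7].

Grange [8] asked whether successor-invariant FO collapses on bounded treewidth. He also suggested that the tractability of its model checking on bounded expansion [11] might be due to a collapse there. We prove both.

**Theorem 1.** Let $\Sigma$ be a finite relational signature and $\mathcal K$ a class of finite $\Sigma$-structures whose Gaifman graphs have bounded expansion. For every $k$ there is $k'$ such that any $\mathfrak A,\mathfrak B\in\mathcal K$ with $\mathfrak A\equiv_{k'}\mathfrak B$ admit successors $S,S'$ with
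$$(\mathfrak A,S)\equiv_k(\mathfrak B,S').$$

**Corollary 2.** Every sentence that is successor-invariant on such a class $\mathcal K$ is equivalent on $\mathcal K$ to an FO sentence without $S$.

Indeed, its truth on $\mathcal K$ depends only on the $\equiv_{k'}$-class, and there are finitely many such classes, each definable. Invariance is needed only on $\mathcal K$. Constants and free variables can be coded by singleton predicates. For successors with endpoints, apply Theorem 1 with $k+1$ and cut the cycles at corresponding elements.

**Method.** As in [8], we construct equivalent successors. The construction in [8] counts isomorphism types of neighbourhoods, which requires bounded degree. We work with ultraproducts instead.

1. We construct generic expansions whose finite factors satisfy prescribed global constraints (Sections 3 and 4).
2. We use them to give elementarily equivalent sparse structures elementarily equivalent orientations of bounded out-degree (Section 5).
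3. These orientations define a tree of bounded height whose leaves are the elements. Generic traversals of this tree are the required successors (Section 6).

Generic expansions are in the spirit of Chatzidakis and Pillay [3]. Iterated orientations and their representation by functions come from [4, 14]. Lemma 4 is a version of Ivanov's description of independence in superflat graphs [13].

## 2. Preliminaries

Graph terminology refers to the Gaifman graph of the current finite relational language $L$. The graph $M-A$ is obtained by deleting the set $A$. "Bounded" means bounded independently of the structure.

### Sparsity

A class has *bounded expansion* if, for each $r$, its depth-$r$ minors have bounded average degree. We use three published facts.

- Bounded expansion is preserved by taking depth-$r$ minors for fixed $r$, and by lexicographic product with a fixed clique [14].
- In a class of bounded expansion, for each $r$ there is $w_r$ such that each member has a linear order $<_r$ with $|W_r(v)|\le w_r$ for all $v$ [16]. Here $W_r(v)$ is the set of $u$ that are $<_r$-least on some $v$–$u$ path of length at most $r$.
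- If a finite graph of maximum degree at most $\Delta\geq1$ has its vertices partitioned into classes of size at least $2\Delta$, then some independent set meets every class (Haxell [10]).

Note that the $<_r$-least vertex of a path of length at most $r$ belongs to $W_r(v)$ for every $v$ on the path.

**Lemma 3.** Equip the graphs of a class of bounded expansion with finitely many unary functions, each sending every vertex to itself or a neighbour. Let $F$ be a finite set of terms in these functions. Making every set $F(v)=\{t(v):t\in F\}$ a clique preserves bounded expansion.

*Proof.* We may assume that $F$ consists of all terms of length at most $m$. Take the lexicographic product with the clique on $F$. In it, $(v,t\circ f)$ is adjacent to $(f(v),t)$. So the disjoint sets $\{(v,t):t(v)=u\}$ are connected, of radius at most $m$ around $(u,\mathrm{id})$. Contracting them gives all the required edges. ∎

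### Model theory

We use standard facts from [12]: Łoś's theorem, Craig interpolation and Robinson's joint consistency theorem. Ultraproducts are over a fixed nonprincipal ultrafilter on $\mathbb N$, so they are $\aleph_1$-saturated in countable languages.

Put $\kappa=(2^{\aleph_0})^+$. A model is *large* if it is $\kappa$-saturated and its $L$-reduct is strongly $\kappa$-homogeneous. Every model has a large elementary extension.

We write $\operatorname{acl}$ for algebraic closure **in $L$**. A *conjugate over $A$* is an image under an $L$-automorphism fixing $A$ pointwise. In a large model, if $A=\operatorname{acl}(A)$ is countable, every finite tuple outside $A$ has a conjugate avoiding any given countable set (Neumann's lemma and saturation).

The following operation will be called *swapping*. Let $C$ be a component of $M-A$, and let $\alpha$ be an $L$-automorphism fixing $A$ pointwise. Apply $\alpha$ on $C$, apply $\alpha^{-1}$ on $\alpha(C)$ if $\alpha(C)\ne C$, and fix everything else. The result is again an $L$-automorphism.

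**Lemma 4.** Let $\mathbb M$ be a large model of the theory of a class of bounded expansion equipped with the orders $<_r$. Let $A=\operatorname{acl}(A)$ be countable, let $C$ be a component of $\mathbb M-A$, and let $z\in C$.

(a) The set $\Pi_r(z)$ of elements of $A$ reachable from $z$ by a path of length at most $r$ with no other vertex in $A$ is finite.

(b) For every countable $B$, some conjugate of $C$ over $A$ avoids $B$.

(c) $A\cup C$ is algebraically closed.

*Proof.* Distances are in $\mathbb M-A$, and conjugates are over $A$. We first prove:

$(*)$ For finite tuples $\bar u,\bar v$ outside $A$ and every $r$, some conjugate of $\bar u$ is at distance greater than $r$ from $\bar v$.

For $r=0$ this is Neumann's lemma. Suppose it holds for $r-1$ and fails for $\bar u,\bar v,r$. Take disjoint conjugates $\bar v_1,\dots,\bar v_n$ of $\bar v$ with $n>|\bar u|w_r$. Put $X=\bigcup_iW_r(\bar v_i)\setminus A$, and choose a conjugate $\bar u'$ of $\bar u$ at distance at least $r$ from $X$.

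Each $\bar v_i$ is joined to $\bar u'$ in $\mathbb M-A$ by a path of length at most $r$. The least vertex of this path lies in $X$, so it is the endpoint in $\bar v_i$. Thus $W_r(\bar u')$ meets every $\bar v_i$, a contradiction.

(a) Suppose that $a_1,\dots,a_n\in\Pi_r(z)$ are distinct and $n>w_r$. Choose a conjugate $z'$ at distance greater than $r$ from $\bigcup_iW_r(a_i)\setminus A$. On a path witnessing $a_i\in\Pi_r(z')=\Pi_r(z)$, the least vertex must be $a_i$. So all $a_i$ lie in $W_r(z')$, a contradiction.

(b) For a conjugate $z'$ and $b\in B\setminus A$, distance greater than $r$ in $\mathbb M-A$ is equivalent to distance greater than $r$ in $\mathbb M-\Pi_r(z)$. By (a), this is a first-order condition. By $(*)$ and saturation, one conjugate satisfies all these conditions.

(c) By (b), any $b\notin A\cup C$ has infinitely many conjugates in distinct components other than $C$. Swapping shows that they are conjugates over $A\cup C$. ∎

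## 3. Decorations and patches

Fix a family $\mathcal C$ of finite $L$-structures. A *decoration* interprets some new unary function symbols. A *patch* is a finite set of equations $f(v)=w$ between elements, with at most one equation for each pair $(f,v)$. Its *domain* $\operatorname{dom}P$ is the set of arguments $v$.

We treat two settings together. In each we define *good* decorations, the *support* of a patch, *0-safe* patches, and an auxiliary graph $\Gamma_0$ of bounded degree. Two sets *touch* in a graph if they intersect or are joined by an edge.

### Setting O: orientations

Here $\mathcal C$ has bounded expansion, and $E(v,w)$ is a given $L$-formula implying that $v,w$ are adjacent. Direct each edge towards its $<_1$-smaller end. These *reference arcs* have out-degree at most $d=w_1$. Put $c=5d$.

The new symbols are $f_0,f_1,f_2,\dots$. A decoration is *good* if:

1. each $f_i(v)$ is $v$ or a neighbour of $v$;
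2. $E(v,f_0(v))$ holds whenever $\exists w\,E(v,w)$;
3. for each edge $vw$, there is $1\le i\le c$ with $f_i(v)=w$ or $f_i(w)=v$.

In this setting, patches are required to specify $f_0,\dots,f_c$ throughout their domain. A reference arc $v\to w$ is *lost* in $P$ if $v\in\operatorname{dom}P$ and $w$ is not among $f_1(v),\dots,f_c(v)$. The support $\operatorname{supp}P$ consists of the domain and the heads of lost arcs.

The patch is *0-safe* if:

- its equations respect conditions 1 and 2;
- for each lost arc $v\to w$ with $w\in\operatorname{dom}P$, the element $v$ is among $f_1(w),\dots,f_c(w)$;
- each $w\notin\operatorname{dom}P$ is the head of at most $4d$ lost arcs.

The graph $\Gamma_0$ has no edges.

### Setting S: successors

Here each member of $\mathcal C$ has a uniformly $L$-definable rooted tree of bounded height whose leaves are its elements. Nodes are coded by tuples with tags from a fixed finite set. Each internal node has a definable *first child* and *last child*, which differ unless there is only one child. Descending from a node $\mu$ through first children, or through last children, gives leaves $\mathrm{first}(\mu)$ and $\mathrm{last}(\mu)$.

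The only new symbol is $S$. Order the children of each node, respecting the first and last child, and list the leaves from left to right, cyclically. The successors obtained this way are the *good* decorations.

The following equations are *allowed*:

- $S(\mathrm{last}(\mathrm{root}))=\mathrm{first}(\mathrm{root})$;
- $S(\mathrm{last}(\mu))=\mathrm{first}(\nu)$, where $\mu,\nu$ are distinct siblings, $\mu$ is not the last child and $\nu$ is not the first. We regard this equation as an arc $\mu\to\nu$.

A patch is *0-safe* if its equations are allowed, its arcs form disjoint directed paths, and any such path containing both the first and last child of a node contains all its children. For a fixed number of equations, this is expressible in $L$.

The support consists of all elements occurring in the equations. The graph $\Gamma_0$ joins $\mathrm{first}(\mu)$ to $\mathrm{last}(\mu)$ for every node $\mu$.

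### Common properties

In both settings, supports respect unions, and $|\operatorname{supp}P|\le e|\operatorname{dom}P|$ for a constant $e$. Moreover, in members of $\mathcal C$:

**(B1)** A union of 0-safe patches whose supports pairwise do not touch in $\Gamma_0$ is 0-safe.

**(B2)** Every 0-safe patch extends to a good decoration.

In Setting O, (B1) is immediate. For (B2), at each $w\notin\operatorname{dom}P$, let $f_1,\dots,f_c$ list the reference out-neighbours of $w$ and the tails of lost arcs into $w$. Choose the remaining values subject to conditions 1 and 2.

In Setting S, (B1) holds because the arcs of different patches involve disjoint sets of nodes. For (B2), concatenate the paths and the unused children at each node, starting with the first child and ending with the last.

## 4. Generic decorations

Let $T_0$ be the theory of all members of $\mathcal C$ with good decorations. In a model of $T_0$, let $\operatorname{cl}$ denote closure under $\operatorname{acl}$ and all $f_i$ in Setting O, and just $\operatorname{acl}$ in Setting S.

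A *task* $(\theta,\pi,\rho,t)$ consists of an $L$-formula $\theta(\bar z,\bar x)$, a finite set $\pi$ of equations $f(z_i)=y$ with $y$ among $\bar z\bar x$, and integers $\rho\ge0$, $t\ge1$. The tuple $\bar z$ is nonempty, while $\bar x$ may be empty. We impose these restrictions.

- **Setting O.** The formula $\theta$ says that the entries of $\bar z\bar x$ are distinct and decides their adjacencies. It makes $\bar z$ connected and gives each entry of $\bar x$ a neighbour in $\bar z$.
- **Setting S.** We have $\rho=0$, and $\pi$ involves only $\bar z$. For each element $u$, only boundedly many $\bar a$ have a solution of $\theta(\bar z,\bar a)$ containing $u$.

The *ball* of $\bar z$ over $\bar a$ is the radius-$\rho$ ball around $z_1$ after deleting $\bar a$. Two tuples are *apart* over $\bar a$ if they are disjoint and have disjoint balls.

A *free instance* of the task is a pair $(\bar z,\bar a)$ satisfying $\theta\wedge\pi$ such that $\bar z$ and its ball avoid $\operatorname{cl}(\bar a)$. Membership in $\operatorname{cl}(\bar a)$ is a countable disjunction of formulas. Hence being a free instance is expressed by a set of formulas.

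**Proposition 5.** In either setting there is a theory $T\supseteq T_0$ with the following properties.

**(G1)** Let $M_1\equiv M_2$ be ultraproducts of members of $\mathcal C$. Their factors have good decorations whose ultraproducts $N_1,N_2$ satisfy $T$. These can be chosen so that some countable $X\preceq N_1$ has an $L$-elementary map into $N_2$ commuting with the new functions.

**(G2)** Let $N,N'\models T$, and let $(\bar z,\bar a)$ be a free instance of $(\theta,\pi,\rho,t)$ in $N$. If $\bar a'$ in $N'$ has the same $L$-type as $\bar a$, then $\theta\wedge\pi$ has $t$ pairwise apart solutions over $\bar a'$ in $N'$.

The rest of this section proves the proposition.

### 4.1. The data constructed at each stage

Enumerate the tasks as $(\theta_j,\pi_j,\rho_j,t_j)$ for $j\ge1$. Let $n_j$ be the length of $\bar z$ in task $j$.

In Setting S, put $\pi_j^+=\pi_j$. In Setting O, choose for the variables $y$ of $\bar z\bar x$ distinct *fresh* symbols $f_y$: symbols of index greater than $c$ not occurring in $\pi_1^+,\dots,\pi_{j-1}^+,\pi_j$. Obtain $\pi_j^+$ by adding to $\pi_j$ the equation $f_y(z_i)=y$ whenever $\theta_j$ makes $z_i$ adjacent to $y$. Thus, in Setting O,

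$$\theta_j\wedge\pi_j^+\text{ at }(\bar z,\bar a)\quad\Longrightarrow\quad \bar a\subseteq\operatorname{cl}(z_i)\text{ for every }i.\tag{1}$$

Stage $j$ produces an $L$-formula $\lambda_j(\bar x)$, whose solutions are called *requests*. The theory $T_j$ is $T_{j-1}$ together with the axiom:

> Over every request of stage $j$, the formula $\theta_j\wedge\pi_j^+$ has $t_j$ pairwise apart solutions.

A patch *satisfies* a request if it contains the equations $\pi_j^+$ for $t_j$ pairwise apart solutions of $\theta_j$ over that request.

The stage also produces positive constants $s_j,b_j,m_j$. For each request $\bar a$ in each member of $\mathcal C$, it fixes $m_j$ *options* $(\bar z,P,U)$ with these properties.

**(O1)** $\theta_j(\bar z,\bar a)$ holds, $P$ is a $(j-1)$-safe patch containing $\pi_j^+(\bar z,\bar a)$, and $U\supseteq\bar z\cup\operatorname{supp}P$ has at most $s_j$ elements. In Setting O, $U$ is connected.

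**(O2)** Different options of one request have disjoint sets $U$, and their tuples $\bar z$ are apart.

**(O3)** Each element belongs to the sets $U$ of at most $b_j$ options of stage $j$.

Let $\Delta_{j-1}$ bound the size of closed vertex neighbourhoods in $\Gamma_{j-1}$. We will choose $m_j$ so that

$$\left\lfloor\frac{m_j}{2t_j}\right\rfloor\ge2s_j\Delta_{j-1}b_j,
\qquad
\frac{2e\Delta_{j-1}b_j}{m_j}\,t_jn_j\le2^{-j-2}.\tag{2}$$

The *zone* of a request is the closed $\Gamma_{j-1}$-neighbourhood of the union of its sets $U$. Zones have bounded size, and each element lies in the zones of boundedly many requests of stage $j$. Add a clique on every zone to $\Gamma_{j-1}$. This gives $\Gamma_j$, again of bounded degree.

A patch *blocks* a request of stage $j$ if it does not satisfy it and its support touches, in $\Gamma_{j-1}$, more than half of the request's sets $U$. A patch is *$j$-safe* if it is $(j-1)$-safe and blocks no request of stage $j$.

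Let $\mathcal C^\#$ be the expansion of $\mathcal C$ recording the auxiliary data chosen so far. These are the orders $<_r$ in Setting O, and the relations "$u$ lies in the $i$-th set $U$ of the stage-$j$ request $\bar x$". Its language $L^\#$ is countable and contains no decoration symbols. Write $\operatorname{acl}^\#$ for algebraic closure in $L^\#$. Graph terminology still refers to $L$.

All these definitions make sense in models of $\mathrm{Th}(\mathcal C^\#)$. For a fixed number of equations with fixed symbols, $j$-safety is expressible in $L^\#$.

### 4.2. Consequences of the first $j$ stages

Assume that stages $1,\dots,j$ have been constructed, where $j\ge0$.

**Lemma 6.** In members of $\mathcal C$:

(a) A union of $j$-safe patches whose supports pairwise do not touch in $\Gamma_j$ is $j$-safe.

(b) Every $j$-safe patch extends to a good decoration satisfying $T_j$.

*Proof.* Use induction, starting from (B1) and (B2).

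For (a), at most one support meets any given zone of stage $j$. So the union blocks no request of that stage.

For (b), let $P$ be $j$-safe. Each unsatisfied request of stage $j$ has at least $m_j/2$ options whose sets $U$ do not touch $\operatorname{supp}P$ in $\Gamma_{j-1}$. Divide them into $t_j$ classes of size at least $\lfloor m_j/(2t_j)\rfloor$.

Join two options if their sets $U$ touch in $\Gamma_{j-1}$. This graph has degree at most $s_j\Delta_{j-1}b_j$. By (2) and Haxell's theorem, we can select pairwise nonadjacent options, one from every class. The union of their patches with $P$ satisfies all requests of stage $j$. It is $(j-1)$-safe by (a) for $j-1$, so the induction hypothesis applies. ∎

In a decorated model, call a patch *true* if its equations hold. In a model of $\mathrm{Th}(\mathcal C^\#)\cup T_j$, a true patch that is not $j$-safe admits one of two *repairs*.

- In Setting O, add to the domain an outside element that is the head of more than $4d$ lost arcs.
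- For a blocked request of stage $i\le j$, add the equations $\pi_i^+$ of $t_i$ solutions supplied by the axiom of stage $i$.

In Setting O, we always add the true values of $f_0,\dots,f_c$ at new domain elements.

**Lemma 7.** Starting from a true patch with domain of size $n_0$, repairs produce a true $j$-safe patch in at most $n_0$ steps. Its domain has size at most $2n_0$.

*Proof.* Consider any moment of the process, and let $n$ be the current domain size. There are at most $dn$ lost arcs, so there have been at most $n/4$ repairs of the first kind.

No request is repaired twice. The current support touches, in $\Gamma_{i-1}$, at most $en\Delta_{i-1}b_i$ options of stage $i$. Hence at most $2en\Delta_{i-1}b_i/m_i$ requests of that stage have been repaired. Each added at most $t_in_i$ domain elements.

By (2), both the number of repairs and the number of added domain elements are at most
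$$n/4+\sum_{i\ge1}2^{-i-2}n=n/2.$$
Thus $n\le2n_0$, and there have been at most $n_0$ repairs. ∎

**Lemma 8.** In Setting O there is a constant $\ell_j$ with the following property. Let $M\models\mathrm{Th}(\mathcal C^\#)$, let $B=\operatorname{acl}^\#(B)$, and let $u\notin B$. Then the following lie within distance $\ell_j$ of $u$ in $M-B$:

- every $\Gamma_j$-neighbour of $u$;
- some entry of each request of stage at most $j$ whose zone contains $u$.

*Proof.* Take $\ell_0=0$ and use induction. Suppose $u$ lies in the zone of a request $\bar a$ of stage $j$. Every element of this zone is interalgebraic with $\bar a$ in $L^\#$. Therefore some entry $a$ of $\bar a$ is outside $B$, and the whole zone avoids $B$.

In $M-B$, each element of the zone is within distance $\ell_{j-1}$ of one of the sets $U$. That set is connected and contains a neighbour of $a$. So $\ell_j=2(\ell_{j-1}+s_j)$ works. ∎

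### 4.3. Constructing the next stage

Assume that the stages before $j$ have been constructed.

**Lemma 9.** There are constants $s_j,b_j$ and an $L^\#$-formula $\beta(u,\bar x)$, with at most $b_j$ solutions $\bar x$ for each $u$, such that the following holds. Let $(\bar z,\bar a)$ be a free instance of task $j$ in a large model $\mathbb M$ of $\mathrm{Th}(\mathcal C^\#)\cup T_{j-1}$. Then there are arbitrarily many triples $(\bar z',P,U)$ satisfying (O1) and (O2) for $\bar a$, with $\beta(u,\bar a)$ for all $u\in U$. The patches use a fixed finite set of symbols.

*Proof.* Put $A=\operatorname{cl}(\bar a)$. We construct the triples successively. Let $B$ be the $\operatorname{acl}^\#$-closure of $A$ and the sets $U$ already constructed. It is countable.

*Setting O.* The tuple $\bar z$ and its ball lie in one component of $\mathbb M-A$. By Lemma 4(b), an $L$-automorphism $\alpha$ over $A$ sends that component to a component $C$ avoiding $B$. Put $\bar z'=\alpha(\bar z)$.

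Transport the decoration by $\alpha$, leaving the $L^\#$-structure unchanged. The new decoration satisfies $T_{j-1}$ and $\pi_j(\bar z',\bar a)$, and $A$ is closed under its functions. Start with the patch consisting of $\pi_j(\bar z',\bar a)$ and the values of $f_0,\dots,f_c$ on $\bar z'$. Use Lemma 7 to repair it to a $(j-1)$-safe patch.

We claim that the support stays in $C$, within bounded distance of $z_1'$ in $C$. There are at most $n_j$ repairs, so it suffices to check the ways in which elements enter it.

- Let $v\to w$ be a lost arc with $v\in C$. Some $f_i$ sends $w$ to $v$, so $w\notin A$. Hence $w\in C$.
- A repair of the first kind adds to the domain an element already in the support.
- Suppose a request $\bar b$ is repaired. Its zone meets the support. By Lemma 8, some entry $b$ of $\bar b$ lies in $C$, within distance $\ell_{j-1}$ of the support. By (1), the solutions used in the repair avoid $A$. They are connected and adjacent to $b$, so they lie in $C$ at bounded distance from $b$.

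This proves the claim. Now add the equations $\pi_j^+\setminus\pi_j$ at $(\bar z',\bar a)$. Their symbols are fresh, they follow edges, and their arguments are already in the domain. So the resulting patch $P$ is still $(j-1)$-safe and has the same support.

Enclose this support in a connected set $U\subseteq C$ of bounded size, and let $s_j$ be the bound. For an entry $a$ of $\bar a$, the set $U\cup\{a\}$ is connected. Its $<_{s_j}$-least element lies in $W_{s_j}(a)\subseteq B$, and so equals $a$. We may therefore take $\beta(u,\bar x)$ to say that every entry of $\bar x$ lies in $W_{s_j}(u)$.

Successive triples use different components, each containing the corresponding ball. This gives (O2).

*Setting S.* Choose an $L$-automorphism over $A$ sending $\bar z$ to a tuple $\bar z'$ outside $B$, and transport the decoration as before. Repair $\pi_j(\bar z')$ to a $(j-1)$-safe patch $P$. Put $U=\bar z'\cup\operatorname{supp}P$; its size is bounded by Lemma 7.

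Write $u\rightsquigarrow v$ if there is a request $\bar b$ of some stage $i<j$ such that $u$ occurs in a solution of $\theta_i(\cdot,\bar b)$ and $v$ lies in the zone of $\bar b$. This relation is $L^\#$-definable. It has bounded out-degree by the restriction on tasks.

Each element added to the support by a repair has a $\rightsquigarrow$-arc to the previous support. So each $u\in U$ reaches $\bar z'$ in at most $n_j$ arcs. In particular, $U$ avoids $B$, which gives (O2).

Let $\beta(u,\bar x)$ say that $u$ reaches an entry of a solution of $\theta_j(\cdot,\bar x)$ in at most $n_j$ arcs. For each $u$, it has boundedly many solutions $\bar x$. ∎

Now choose $m_j$ satisfying (2). Let $\mathrm{Opt}(\bar x)$ be the $L^\#$-formula asserting the existence of $m_j$ triples as in Lemma 9. The lemma gives
$$\mathrm{Th}(\mathcal C^\#)\ \cup\ T_{j-1}\ \cup\ \text{“$(\bar z,\bar x)$ is a free instance”}\ \models\ \mathrm{Opt}(\bar x).$$

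The decorated language and $L^\#$ have only $L$ in common. Apply compactness, quantify $\bar z$ existentially, and apply Craig interpolation. We obtain an $L$-formula $\lambda_j(\bar x)$ such that:

- in a model of $T_{j-1}$, the parameters of every free instance satisfy $\lambda_j$;
- in $\mathcal C^\#$, the formula $\lambda_j$ implies $\mathrm{Opt}$.

For each request, fix options witnessing $\mathrm{Opt}$. Property (O3) follows from (O2) and the bound on $\beta$. This completes stage $j$.

### 4.4. Proof of Proposition 5

Put $T=\bigcup_jT_j$. In (G2), if the task has index $j$, then $\bar a$ satisfies $\lambda_j$. So does $\bar a'$, and the axiom of stage $j$ applies.

For (G1), the empty patch is $j$-safe for all $j$. By Lemma 6, we can give the $n$-th factor of $M_1$ a good decoration satisfying $T_n$. This defines $N_1\models T$. Choose a countable $X\preceq N_1$ and, by saturation, an $L$-elementary map $h:X\to M_2$.

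Write the equations true in $X$ as an increasing union of patches $P_1\subseteq P_2\subseteq\cdots$. Fix $j$, and let $\bar v$ list the elements occurring in $P_j$. The theories of $(N_1,\bar v)$ and $(M_2^\#,h\bar v)$ agree on their common language. By Robinson's theorem, they have a joint model.

In that model, Lemma 7 extends $P_j$ to a finite $j$-safe patch. The existence of an extension of that shape is an $L^\#$-property of $\bar v$. It therefore holds of $h\bar v$ in $M_2^\#$, and hence in almost all factors, once representatives for the elements of $h(X)$ are fixed. By Lemma 6, almost all factors have a good decoration satisfying $T_j$ and the equations $h(P_j)$.

In the $n$-th factor, use such a decoration for the largest possible $j\le n$, or any good decoration if there is none. The ultraproduct $N_2$ satisfies $T$ and every $h(P_j)$. ∎

## 5. Equivalent orientations

**Proposition 10.** In Setting O, the structures $N_1,N_2$ of (G1) are elementarily equivalent.

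*Proof.* Consider the $L$-elementary bijections between countable $\operatorname{cl}$-closed subsets of $N_1$ and $N_2$ that commute with all $f_i$. By (G1), there is one. We show that they form a back-and-forth system. By symmetry, it suffices to extend such a map, with domain $A$, to an element $a\in N_1\setminus A$.

Embed $M_1$ and $M_2$ $L$-elementarily in a large model $\mathbb M$ as in Lemma 4, so that the given map becomes the identity on $A$. Let $C$ be the component of $a$ in $\mathbb M-A$. Let $\partial\subseteq A$ be the set of elements with a neighbour in $C$.

Put $Z=\operatorname{cl}(A\cup\{a\})\setminus A$, computed in $N_1$. Since the functions follow edges, Lemma 4(c) gives $Z\subseteq C$. Also $f_i(Z)\subseteq Z\cup\partial$.

We seek a map $g:Z\to N_2$, extended by the identity on $\partial$, such that:

(i) $g$ is $L$-elementary;

(ii) $g(f_i(z))=f_i(g(z))$ for all $z\in Z$ and all $i$;

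(iii) for every $r$, the radius-$r$ ball around $g(a)$ in $M_2-\Pi_r(a)$ avoids $A\setminus\partial$.

These are countably many first-order conditions, so it suffices to satisfy finitely many. Let $\rho$ bound the radii involved, and let $A'\subseteq A\setminus\partial$ be the finite set to be avoided.

Choose $\bar a\subseteq\partial$ containing $\Pi_\rho(a)$ and the parameters involved in (i) and (ii). Choose a connected tuple $\bar z\subseteq C\cap M_1$ with $z_1=a$ that contains the elements of $Z$ involved and a neighbour of every entry of $\bar a$. The necessary paths exist in $M_1-A$ by saturation.

Let $\pi$ list the required equations. Let $\theta$ state the equalities and adjacencies of $\bar z\bar a$, their negations where appropriate, and the required $L$-formulas. Let it also state the following fact, true of $(\bar z,\bar a)$: for $r\le\rho$, the radius-$r$ ball around $z_1$ after deleting $\Pi_r(a)$ is contained in the ball of $\bar z$ over $\bar a$.

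The ball of $\bar z$ avoids $A$ because $\Pi_\rho(a)\subseteq\bar a$. As $\operatorname{cl}(\bar a)\subseteq A$, we have a free instance of $(\theta,\pi,\rho,|A'|+1)$. By (G2), $N_2$ contains $|A'|+1$ solutions with disjoint balls. One of the balls avoids $A'$. This proves finite satisfiability, so $g$ exists.

Extend $g$ to an $L$-automorphism $\alpha$ of $\mathbb M$ over $\partial$. Both $C$ and $\alpha(C)$ are components of $\mathbb M-\partial$, and $\alpha(C)$ avoids $A$ by (iii). Swapping shows that $g\cup\mathrm{id}_A$ is $L$-elementary. It commutes with the functions, and its image is consequently $\operatorname{cl}$-closed. This is the required extension. ∎

## 6. Equivalent successors

Suppose that Theorem 1 fails for $k$. Choose $\mathfrak A_n\equiv_n\mathfrak B_n$ in $\mathcal K$ with no $\equiv_k$-equivalent successor expansions. Their ultraproducts are elementarily equivalent.

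We will expand the factors, preserving this equivalence and bounded expansion. We may use these operations:

- add $f_0,\dots,f_c$ from Proposition 10, coded by their graphs, which leaves the Gaifman graph unchanged;
- add the definable cliques of Lemma 3;
- mark an element of a definable nonempty set, using saturation to choose elements of the same type in the two ultraproducts.

### 6.1. Functions and a tree

We construct finite sets of unary terms $\mathrm{id}\in F_0\subseteq F_1\subseteq\cdots$ such that:

**(F1)** If $u,v$ are adjacent in the original $\Sigma$-structure, then $v\in F_0(u)$ or $u\in F_0(v)$.

**(F2)** $F_r(F_r(u))\subseteq F_{r+1}(u)$.

**(F3)** If $v,w\in F_r(u)$, then $v\in F_{r+1}(w)$ or $w\in F_{r+1}(v)$.

Proposition 10 gives $F_0$. Given $F_r$, make each $F_r(u)$ a clique and apply Proposition 10 again. Let $F_{r+1}$ consist of the new functions and all compositions of two terms of $F_r$.

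For $r\ge1$, define
$$r^+=2r+1+(3r+1)|F_{2r}|.$$
Set $r_0=1$, $r_{i+1}=r_i^+$ and $R=r_k$. Keep only the finitely many expansions needed for $F_{R+1}$.

We use two elementary facts about a nonempty finite digraph in which any two vertices are joined in at least one direction. It has a directed Hamiltonian path. It also has a *king*, a vertex from which every vertex is reachable in at most two steps.

For each element $x$, apply the first fact to $F_R(x)\setminus\{x\}$. By (F3), we can enumerate $F_R(x)$ without repetition as
$$w_1,\dots,w_m=x,\qquad w_i=g_i(w_{i+1}),\quad g_i\in F_{R+1}.$$
A *description* of this enumeration consists of $m$, the terms $g_i$, and the surjection $\iota:F_R\to\{1,\dots,m\}$ given by $t(x)=w_{\iota(t)}$. There are finitely many descriptions. Let $\tau(x)$ be the least valid one in a fixed order. It determines the enumeration.

Give $x$ the key $(\tau(x),w_1,\dots,w_m)$. The prefixes of the keys form a definable tree of bounded height whose leaves are the elements. A node $(\tau,w_1,\dots,w_i)$ is determined by $\tau$, $i$ and $w_i$.

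Next we make first and last children definable. At the root, use the order on descriptions. At each of the finitely many nodes $(\tau)$, mark elements. For the other nodes, fix $\tau,i$ and let $E(w_i,w_{i+1})$ be the child relation. It consists of Gaifman edges, since each $F_R(x)$ is a clique. The function $f_0$ of Proposition 10 chooses a first child. A second application chooses a different last child wherever there is one.

Let $L$ be the resulting finite language. We are now in Setting S. Take $N_1,N_2$ from (G1). In both structures:

**(F4)** If $t\in F_R$ and $x\notin\operatorname{acl}(t(x))$, then $t(Sx)=t(S^{-1}x)=t(x)$.

To see this, let $\mu$ be the prefix of the key of $x$ ending in $w_{\iota(t)}=t(x)$. The leaves $\mathrm{first}(\mu)$ and $\mathrm{last}(\mu)$ are definable from $t(x)$, so neither is $x$. In a good decoration, the successor and predecessor of any other leaf below $\mu$ are also below $\mu$. This passes to the ultraproduct. All leaves below $\mu$ have the same description and the same value of $t$, proving (F4).

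### 6.2. The game

Put
$$O_r(u)=F_r(u)\ \cup\ \{v\in\operatorname{acl}(u):u\in F_r(v)\}.$$
This is a countable subset of $\operatorname{acl}(u)$ containing $u$. An *$r$-step* goes from $u$ to an element of $O_r(u)\cup\{Su,S^{-1}u\}$. Let $X[r,n]$ be the set reachable from $X$ in at most $n$ $r$-steps.

An *$r$-map on $X$* is an injection $h$ from $X[r,r]$ into the other structure such that, for every $u\in X[r,r-1]$:

- $h$ is $L$-elementary on $O_r(u)$;
- $h(S^{\pm1}u)=S^{\pm1}h(u)$.

An elementary map on $O_r(u)$ extends to an elementary bijection $\operatorname{acl}(u)\to\operatorname{acl}(hu)$. Hence $h$ maps $O_r(u)$ onto $O_r(hu)$. By induction it maps $X[r,n]$ onto $h(X)[r,n]$ for $n\le r$. Thus $h^{-1}$ is an $r$-map on $h(X)$.

**Lemma 11.** Suppose $r\ge1$ and $r^+\le R$. Let $X\supseteq\operatorname{acl}(\varnothing)$ be a countable subset of either structure, let $h$ be an $r^+$-map on $X$, and let $y$ be an element of the same structure. Then some $r$-map on $X\cup\{y\}$ agrees with $h$ on $X$.

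*Proof.* Put $q=3r+1$, $Y=\{y\}[r,r]$ and $H=F_{2r}(y)$.

**Step 1: two observations.**

(P) Let $r\le s\le3r$, and let $u,v$ be joined by an $r$-step in either direction. If $p\in F_s(u)$ and $u,v\notin O_q(p)$, then $p\in F_{s+1}(v)$.

If $u\in F_r(v)$, this follows from (F2). If $v\in F_r(u)$, it follows from (F3), since $v\notin F_{s+1}(p)$. Otherwise $v=S^{\pm1}u$. Since $p\in F_s(u)$ and $u\notin O_q(p)$, we have $u\notin\operatorname{acl}(p)$. So (F4) applies.

(Q) Let $y=u_0,\dots,u_j$ be a sequence of $j\le r$ $r$-steps. If no $u_i$ with $i<j$ is reachable from $u_j$ by one $q$-step, then $u_j\in H$.

This is clear for $j=0$. Otherwise, the last step cannot be reversed, so $u_j\in F_r(u_{j-1})$. Apply (P) backwards along the sequence with $p=u_j$.

**Step 2: separating old and new elements.**

Let $\mathrm{cost}(u)$ be the least number of $q$-steps from $X$ to $u$, possibly infinite. By the pigeonhole principle, there is an integer $\gamma$ with
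$$r\le\gamma\le r+q|F_{2r}|$$
such that no element of $H$ has cost in $(\gamma,\gamma+q]$.

No element of $Y$ has cost $\gamma+r+1$. Suppose one does, and reach it by $r$-steps $y=u_0,\dots,u_n$ with $n\le r$. Choose $j$ minimizing $\mathrm{cost}(u_j)+2j$. Every earlier $u_i$ has cost at least $\mathrm{cost}(u_j)+2$, so $u_j\in H$ by (Q). Also $\mathrm{cost}(u_j)\le\gamma+r+1+2r=\gamma+q$. Hence $\mathrm{cost}(u_j)\le\gamma$ and $\mathrm{cost}(u_n)\le\gamma+r$, a contradiction.

Call an element *old* if its cost is at most $\gamma+r$. Old elements belong to $X[r^+,r^+-1]$. Let $K$ be the set of elements of $Y$ that are not old. We have shown:

$$\text{No $q$-step leads from an old element into }K.\tag{3}$$

If $K$ is empty, a restriction of $h$ proves the lemma. So assume it is nonempty. By (3), any sequence of at most $r$ $r$-steps from $y$ to an element of $K$ lies entirely in $K$.

Let $D$ be the finite set of old elements of $H$. By (3) and (Q), every $u\in K\cap\{y\}[r,r-1]$ satisfies
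$$S^{\pm1}u\in K,\qquad O_r(u)\subseteq K\cup D.\tag{4}$$

**Step 3: copying the new elements.**

We claim that $h$ is $L$-elementary on $D$ and that
$$D\subseteq\operatorname{acl}(z),\qquad z\notin\operatorname{acl}(D)\qquad\text{for all }z\in K.\tag{5}$$

If $D$ is empty, this follows from the elementary equivalence of the $L$-reducts and $\operatorname{acl}(\varnothing)\subseteq X$.

Otherwise, by (F3), the relation $v\in F_{2r+1}(w)$ has a king $p$ on $D$. Then $D\subseteq F_{2r+2}(p)\subseteq O_q(p)$. As $p$ is old, $h$ is elementary on $D$. Applying (P) forwards from $y$ gives $p\in F_{3r}(z)$ for all $z\in K$. So $D\subseteq\operatorname{acl}(z)$. If $z\in\operatorname{acl}(D)=\operatorname{acl}(p)$, then $z\in O_q(p)$, contradicting (3). This proves the claim.

Take a nonempty finite tuple $\bar z$ from $K$, an $L$-formula $\theta$ true of $(\bar z,D)$, and the set $\pi$ of $S$-equations holding within $\bar z$. By (5), we can strengthen $\theta$ so that each entry of $\bar z$ determines the parameters up to boundedly many possibilities. Again by (5), $(\bar z,D)$ is then a free instance of $(\theta,\pi,0,t)$ for every $t$.

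By (G2), the other structure contains arbitrarily many disjoint solutions over $h(D)$. In particular, one avoids any given finite set. Saturation now gives a map $g$ on the countable set $K$ such that:

- $g\cup h|_D$ is $L$-elementary;
- $g$ preserves all $S$-equations within $K$;
- $g(K)$ avoids the countable image of $h$.

**Step 4: combining the maps.**

Every element of $(X\cup\{y\})[r,r]$ is old or belongs to $K$. Use $h$ on the old elements and $g$ on $K$. This gives an injection agreeing with $h$ on $X$.

Let $u\in(X\cup\{y\})[r,r-1]$. If $u$ is old, then all $r$-steps from $u$ end at old elements by (3), and the conditions at $u$ are inherited from $h$. If $u\in K$, then $u\in\{y\}[r,r-1]$, and they follow from (4) and the choice of $g$. ∎

### 6.3. Proof of Theorem 1

The map supplied by (G1) is an $R$-map on a countable elementary substructure $X$ of $N_1$. Its domain and image contain the respective sets $\operatorname{acl}(\varnothing)$.

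Play the $k$-round Ehrenfeucht–Fraïssé game on the $(\Sigma\cup\{S\})$-reducts of $N_1$ and $N_2$. Duplicator applies Lemma 11 to the current map or its inverse. After $i$ rounds, she has an $r_{k-i}$-map on $X$ together with the elements played. At the end she has a 1-map $h$.

On the played elements, $h$ preserves and reflects equality and $S$. Suppose a tuple of played elements belongs to a relation of $\Sigma$. Its entries form a clique in the original Gaifman graph. By (F1), (F2) and the existence of a king, they all lie in $F_1(u)$ for one entry $u$. As $h$ is elementary on $O_1(u)$, it preserves the relation. The same argument applies to $h^{-1}$.

Thus Duplicator wins. There are finitely many sentences of rank at most $k$ over the relational signature $\Sigma\cup\{S\}$, up to equivalence. By Łoś's theorem, the decorated factors $\mathfrak A_n$ and $\mathfrak B_n$ agree on all of them for almost all $n$. Their decorations are good, hence successors. This contradicts the choice of $\mathfrak A_n,\mathfrak B_n$. ∎

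**Scope.** The proof uses compactness and gives no explicit bound on $k'$. It does not settle successor-invariance on nowhere dense classes, or order-invariance on classes of bounded degree.
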